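\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\NOE}{\mathscr N(\mathscr O,\mathscr E)}

\begin{document}

\title{\bf Odd-normal numbers and Rajchman measures:\\ a short proof
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42A63, 11K16; Secondary 42A38.
\endgraf {\it Key words and phrases}. Normal numbers, Rajchman measures, sets of multiplicity.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\NOE$ be the set of real numbers that are normal in every odd base and in no even base. Pramanik and Zhang proved that this set supports a probability measure whose Fourier coefficients are eventually at most $(\log\log|n|)^{-1+\kappa}$, for every $\kappa>0$. We give a short, elementary proof, which also allows $\kappa=0$. The measure comes from tossing a coin for each binary digit and then erasing some long blocks of digits. A single geometric sum yields both the Fourier decay and an exact orthogonality relation. Normality in odd bases follows from this relation and the Cauchy--Schwarz inequality.
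\end{abstract}

\tableofcontents

\section{Introduction}

A real number is \emph{normal} in an integer base $b\ge2$ when, for each $k$, all words of length $k$ appear in its base $b$ expansion with asymptotic frequency $b^{-k}$. By Borel's theorem \cite{Borel}, the numbers that fail to be normal in some base form a Lebesgue-null set. Kahane and Salem \cite{KS} asked whether that set is also null for every \emph{Rajchman measure}, that is, for every measure whose Fourier coefficients tend to zero. Lyons \cite{Lyons} showed that it is not, by building a Rajchman measure for which almost no number is normal in base $2$.

Pramanik and Zhang \cite{PZ1} determined how Lyons' measure behaves in the other bases. For suitable parameters, its typical point is normal in the odd bases and in no others. They went on to treat general collections of bases in \cite{PZ2}. The purpose of this note is to give a much shorter proof of the main theorem of \cite{PZ1}, including its rate of decay.

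These questions come from the theory of trigonometric series. A set $E\subseteq[0,1)$ is a \emph{set of multiplicity} if some trigonometric series, with coefficients not all zero, converges to zero at every point outside $E$. Rajchman measures are the classical source of such series \cite{KL}.

\subsection{Definitions on normality}

Write $e(y)=e^{2\pi iy}$ and $\widehat\mu(n)=\int e(nx)\,d\mu(x)$ for $n\in\mathbb Z$. Let $\mathscr O$ and $\mathscr E$ be the odd and the even integers $b\geq2$, and let $\NOE$ be the Borel set of reals that are normal in all bases of $\mathscr O$ and in no base of $\mathscr E$. As in \cite{PZ1}, a Borel set $E$ \emph{supports} a probability measure $\mu$ if $\mu(E)=1$.

We use the criteria of Wall and Weyl \cite[Theorems 4.14 and 1.2]{Bugeaud}: $x$ is normal in base $b$ if and only if $(b^nx)_{n\ge1}$ is uniformly distributed modulo $1$, and this holds if and only if
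\begin{equation}\label{weyl}
\lim_{N\to\infty}\frac1N\sum_{n=1}^Ne(hb^nx)=0\qquad\text{for every }h\in\mathbb Z\setminus\{0\}.
\end{equation}

\subsection{Statement of the main result}

\begin{theorem}\label{main}
There is a probability measure $\mu$ on $[0,1)$, supported on $\NOE$, such that
\begin{equation}\label{rate}
|\widehat\mu(n)|\le\frac1{\log\log|n|}\qquad\text{for all sufficiently large }|n|.
\end{equation}
In particular, $\mu$ is a Rajchman measure, and $\NOE$ is a set of multiplicity.
\end{theorem}

This contains \cite[Theorem 1.1]{PZ1}, where the bound is $(\log\log|n|)^{-1+\kappa}$ for every $\kappa>0$ and $|n|\ge C_\kappa$. The exponent $-1$ cannot be lowered: decay of order $(\log\log|n|)^{-1-\kappa}$ makes almost every point normal in every base \cite{DEL,PVZZ}.

\subsection{Proof overview}

The measure $\mu$ is an average of measures $\mu_t$, $0\le t<1$. Under $\mu_t$, the binary digits in certain blocks are zero and the remaining digits are independent fair bits. The proof has three steps.
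\begin{itemize}
\item A given block is erased by few values of $t$. This gives the decay of $\widehat\mu$ (Section \ref{construction}).
\item Every $t$ erases infinitely many blocks. This rules out normality in even bases (Section \ref{even}).
\item No $t$ erases two consecutive blocks. This gives normality in odd bases (Section \ref{odd}).
\end{itemize}

The main saving is in the third step. In \cite[Sections 4--9]{PZ1}, the coefficients $|\widehat\mu(hr^u(r^v-1))|$ are estimated by counting changes of binary digits in their arguments, using three lemmas of Schmidt \cite{Schmidt}, and the estimates are fed into the criterion of Davenport, Erd\H os and LeVeque \cite{DEL}. Here we split the exponential sum into residue classes before squaring it. The Fourier coefficients that remain then vanish exactly, apart from a few that are easy to count.

Several ingredients are borrowed. The rare blocks of zeros, and their use to obtain Fourier decay, are due to Lyons \cite{Lyons}. We select the blocks with one uniform variable, as in systematic sampling, where he selects them independently. Section \ref{even} condenses the argument of \cite[Section 3]{PZ1}. The combination of Cauchy--Schwarz with a count of coincidences among powers modulo $2^q$ is an elementary instance of the method of Host \cite{Host}; see also \cite[Section 4]{LMP}. Lemma \ref{spacing} is classical, and facts of this kind have been applied to normality since Cassels \cite{Cassels} and Schmidt \cite{Schmidt}.

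Normality in odd bases for measures with a fixed set of random digits, such as a single $\mu_t$, has also been studied recently. Becher and Lew Deveali \cite{BL} treat sparse sets of positions by counting digit changes, and the preprint \cite{Gaps} allows sets with very long gaps. Those measures are not Rajchman, and neither is $\mu_t$. The decay appears only after averaging in $t$.

\section{Construction of the measure $\mu$}\label{construction}

For $\ell\ge1$, put
\begin{equation}\label{choice}
K_\ell=\ell!,\qquad \varepsilon_\ell=\frac1{3\log K_{\ell+2}}.
\end{equation}
Except in the final computation of the rate \eqref{rate}, we use only that the $K_\ell$ are strictly increasing positive integers and that
\begin{gather}
K_{\ell+1}/K_\ell\to\infty,\qquad K_{\ell+3}\le K_\ell^2\ \text{ for large }\ell,\label{K}\\
0<\varepsilon_\ell\le\tfrac12,\qquad \sum_\ell\varepsilon_\ell=\infty.\label{eps}
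\end{gather}
The series diverges because $\log \ell!\le\ell\log\ell$.

\subsection{Erasing blocks of digits}

Let $\mathcal B_\ell$ be the block of integers in $(K_\ell,K_{\ell+1}]$. Cut $[0,\infty)$ into consecutive half-open intervals $I_1,I_2,\ldots$ of lengths $\varepsilon_1,\varepsilon_2,\ldots$. We say that $t\in[0,1)$ \emph{erases} $\mathcal B_\ell$ if $I_\ell$ contains a point of $t+\mathbb Z$. Then:
\begin{itemize}
\item[(E1)] The set of $t$ that erase $\mathcal B_\ell$ has Lebesgue measure $\varepsilon_\ell$.
\item[(E2)] Every $t$ erases infinitely many blocks, since the $I_\ell$ are bounded and cover $[0,\infty)$.
\item[(E3)] No $t$ erases two consecutive blocks, since $I_\ell\cup I_{\ell+1}$ is a half-open interval of length at most $1$.
\end{itemize}
Call a position $k\geq1$ \emph{free} for $t$ if it lies in no block erased by $t$, and let $S_t$ be the set of free positions. Let $X_1,X_2,\ldots$ be independent and uniform on $\{0,1\}$. Define
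\[
\mu_t=\text{the law of }\sum_{k\in S_t}X_k2^{-k},\qquad\qquad \mu=\int_0^1\mu_t\,dt.
\]
The sum is jointly measurable in $t$ and the $X_k$, and $\mu$ is its law when $t$ is uniform and independent of the $X_k$.

\subsection{Fourier coefficients}

\begin{lemma}\label{free}
Let $0\le p<q$ be integers, and suppose that all positions in $(p,q]$ are free for $t$. Then for $n\in\mathbb Z$:
\begin{itemize}
\item[\rm(a)] $\widehat\mu_t(n)=0$ if $2^p\mid n$ and $2^q\nmid n$;
\item[\rm(b)] $|\widehat\mu_t(n)|\le 2^p/(2|n|)$ if $0<2|n|\le2^q$.
\end{itemize}
\end{lemma}

\begin{proof}
The variable $\sum_{p<k\le q}X_k2^{-k}$ is uniform on $\{j2^{-q}:0\le j<2^{q-p}\}$ and independent of the other digits. So whenever $2^q\nmid n$,
\[
|\widehat\mu_t(n)|\le\Bigl|2^{p-q}\sum_{0\le j<2^{q-p}}e(nj2^{-q})\Bigr|
=2^{p-q}\,\frac{|\sin(\pi n2^{-p})|}{|\sin(\pi n2^{-q})|}.
\]
In case (a) the numerator vanishes. In case (b) the denominator is at least $2|n|2^{-q}$.
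\end{proof}

\begin{proposition}\label{decay}
If $\ell$ is large and $2^{K_\ell}<2|n|\le2^{K_{\ell+1}}$, then
\[
|\widehat\mu(n)|\le\varepsilon_{\ell-1}+\varepsilon_\ell+|n|^{-1/2}.
\]
\end{proposition}

\begin{proof}
By (E1), the $t$ that erase $\mathcal B_{\ell-1}$ or $\mathcal B_\ell$ contribute at most $\varepsilon_{\ell-1}+\varepsilon_\ell$ to $\int_0^1|\widehat\mu_t(n)|\,dt$. For every other $t$, the positions in $(K_{\ell-1},K_{\ell+1}]$ are free. Since $K_{\ell-1}\le K_\ell/2$, Lemma \ref{free}(b) gives $|\widehat\mu_t(n)|\le2^{K_\ell/2}/(2|n|)\le|n|^{-1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{layout}

In the range of Proposition \ref{decay} we have $\log|n|\le K_{\ell+1}$. The choice \eqref{choice} therefore gives
\[
|\widehat\mu(n)|\le\frac2{3\log\log|n|}+|n|^{-1/2},
\]
which implies \eqref{rate}. Propositions \ref{even-prop} and \ref{odd-prop} below show that $\mu_t(\NOE)=1$ for every $t$. Hence $\mu(\NOE)=1$.

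The assertion about multiplicity follows in the standard way. Choose a compact $F\subseteq\NOE\cap(0,1)$ with $\mu(F)>0$. The measure $\mathbf 1_F\mu$ is Rajchman, because $\mathbf 1_F$ is a limit of trigonometric polynomials in $L^1(\mu)$. By Riemann's localization principle, the Fourier series of a Rajchman measure converges to zero outside its closed support \cite[Chapter II]{KL}. The series of $\mathbf 1_F\mu$ thus converges to zero outside $F$, and its constant term is $\mu(F)\ne0$. \qed

\section{Non-normality in even bases}\label{even}

\begin{proposition}\label{even-prop}
Let $t\in[0,1)$. No number $x=\sum_{k\in S_t}d_k2^{-k}$ with $d_k\in\{0,1\}$ is normal in an even base.
\end{proposition}

\begin{proof}
Let $b$ be even. By (E2) and \eqref{K}, there are infinitely many $\ell$ such that $t$ erases $\mathcal B_\ell$ and $b^{3K_\ell}2^{-K_{\ell+1}}<\frac12$. For each of them,
\[
x=a2^{-K_\ell}+y,\qquad a\in\mathbb Z,\quad 0\le y\le2^{-K_{\ell+1}}.
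\]
If $K_\ell<n\le3K_\ell$, then $b^na2^{-K_\ell}$ is an integer and $0\le b^ny<\frac12$. So at least two thirds of the first $3K_\ell$ terms of $(b^nx)$ lie in $[0,\frac12)$ modulo $1$. The sequence is not uniformly distributed.
\end{proof}

\section{Normality in odd bases}\label{odd}

\begin{proposition}\label{odd-prop}
For every $t\in[0,1)$, $\mu_t$-almost every $x$ is normal in every odd base.
\end{proposition}

Fix $t$, an odd integer $r\ge3$ and an integer $h\ne0$, and write
\[
a_n=hr^n,\qquad A_N(x)=\frac1N\sum_{n=1}^Ne(a_nx),\qquad C=|h|(r^2-1).
\]
There are countably many pairs $(r,h)$, so by \eqref{weyl} it suffices to show that $A_N\to0$ almost everywhere with respect to $\mu_t$.

\subsection{A mean square estimate}

\begin{lemma}\label{spacing}
If $m\ne n$ and $2^q\mid a_m-a_n$, then $|m-n|\ge2^q/C$.
\end{lemma}

\begin{proof}
Let $v$ be the $2$-adic valuation, and let $s=r^2\equiv1\pmod4$. For every $d\ge1$,
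\[
v(s^d-1)=v(s-1)+v(d).
\]
Indeed, for odd $d$ the quotient $(s^d-1)/(s-1)$ is a sum of $d$ odd numbers, and doubling $d$ multiplies $s^d-1$ by $s^d+1\equiv2\pmod4$. Now take $d=|m-n|$. As $r$ is odd, $2^q$ divides $h(r^d-1)$, and hence $h(s^d-1)$. Thus $2^q$ divides $Cd$.
\end{proof}

\begin{lemma}\label{meansquare}
If all positions in $(p,q]$ are free for $t$, then for every $N\geq 1$,
\[
\int|A_N|^2\,d\mu_t\le\frac{2^p}N+\frac C{2^{q-p}}.
\]
\end{lemma}

\begin{proof}
Sort the indices $n\le N$ into $2^p$ classes according to the residue of $a_n$ modulo $2^p$. By the Cauchy--Schwarz inequality,
\[
N^2\int|A_N|^2\,d\mu_t
\le2^p\sum_{c\bmod2^p}\int\Bigl|\sum_{\substack{n\le N\\ a_n\equiv c}}e(a_nx)\Bigr|^2d\mu_t(x)
=2^p\sum_{\substack{m,n\le N\\ 2^p\mid a_m-a_n}}\widehat\mu_t(a_m-a_n).
\]
By Lemma \ref{free}(a), a term of the last sum is zero unless $2^q\mid a_m-a_n$. By Lemma \ref{spacing}, for each $n$ the indices $m$ with this property are at least $2^q/C$ apart, so there are at most $1+CN2^{-q}$ of them. Every term has modulus at most $1$. The right side is therefore at most $2^pN(1+CN2^{-q})$.
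\end{proof}

\subsection{Proof of Proposition \ref{odd-prop}}

Given a large $N$, choose $\ell$ with $K_{\ell+2}\le\log_2N<K_{\ell+3}$. By (E3), one of $\mathcal B_\ell$ and $\mathcal B_{\ell+1}$ is not erased. Call it $(p,q]$. By \eqref{K},
\[
p\le K_{\ell+1}\le\tfrac12\log_2N,\qquad q-p\ge K_\ell\ge\sqrt{K_{\ell+3}}\ge\sqrt{\log_2N}.
\]
Lemma \ref{meansquare} now gives
\[
\int|A_N|^2\,d\mu_t\le N^{-1/2}+C\,2^{-\sqrt{\log_2N}}.
\]
At $N_j=\lceil2^{\sqrt j}\rceil$ the right side is at most $2^{-\sqrt j/2}+C2^{-j^{1/4}}$, which is summable in $j$. Hence $\sum_j|A_{N_j}|^2$ is $\mu_t$-integrable, and $A_{N_j}\to0$ almost everywhere. Finally, $N_{j+1}/N_j\to1$, and for $N_j\le N<N_{j+1}$ we have
\[
|A_N|\le|A_{N_j}|+\frac{N_{j+1}-N_j}{N_j}.
\]
So $A_N\to0$ almost everywhere. This completes the proof of Proposition \ref{odd-prop}, and with it that of Theorem \ref{main}. \qed

\section{Other choices of the parameters}

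This section is not needed for Theorem \ref{main}. It shows that a change of parameters gives the divergence condition complementary to the normality criterion of \cite{DEL}. For non-normality in base $2$ alone, a result of this type goes back to Lyons \cite{Lyons}.

\begin{proposition}
Let $\phi:[1,\infty)\to(0,1]$ be non-increasing, with $\sum_{n\ge2}\phi(n)/(n\log n)=\infty$. Then $\NOE$ supports a probability measure $\mu$ with $|\widehat\mu(n)|\le\phi(|n|)+|n|^{-1/2}$ for all large $|n|$.
\end{proposition}

\begin{proof}
Put $w_m=\phi(2^{2^m})$. Cauchy condensation, applied twice, gives $\sum w_m=\infty$. Since $w_m$ is non-increasing, its sum along any infinite arithmetic progression also diverges.

Starting from $m_1=1$, build an increasing sequence $(m_\ell)$ in stages $g=1,2,\ldots$. At stage $g$, append terms with common difference $g$ until at least $g$ terms have been appended and their weights $w_m$ total at least $1$. Then $\sum w_{m_\ell}=\infty$, and the gaps $m_{\ell+1}-m_\ell$ tend to infinity and are $O(\sqrt\ell)$. As $m_\ell\ge\ell$, we have $m_{\ell+3}\le2m_\ell$ for large $\ell$.

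Thus $K_\ell=2^{m_\ell}$ and $\varepsilon_\ell=\frac12\phi(2^{K_{\ell+2}})$ satisfy \eqref{K} and \eqref{eps}, and Propositions \ref{decay}, \ref{even-prop} and \ref{odd-prop} apply. In the range of Proposition \ref{decay}, $\varepsilon_{\ell-1}+\varepsilon_\ell\le\phi(2^{K_{\ell+1}})\le\phi(|n|)$.
\end{proof}

\end{document}
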